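\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Ga}{\Gamma}
\newcommand{\dss}{\dim_{ss}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Collapsibility and the CAT(0) geometry of Bestvina--Brady groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite flag complex of dimension $n\geq2$, with Bestvina--Brady
group $\Ga_K$. We show that $\Ga_K$ can act properly on an $n$-dimensional
CAT(0) space only if $K$ collapses to dimension $n-1$. The action need not be
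semi-simple. For $n=2$ this is the best possible topological conclusion, and
we determine the CAT(0) dimension whenever $K$ is connected and
$H_1(K;\Q)=0$. We also determine, in every dimension, which Bestvina--Brady
groups are CAT(0) groups. The criterion is decidable and forces $K$ to be
collapsible. These results answer questions of Crisp and of Chang,
Garc\'ia-Mej\'ia and Migliorini.
\end{abstract}

\maketitle

Write $\cd(\Ga)$ and $\gd(\Ga)$ for the cohomological and geometric dimensions
of a group $\Ga$. Nonpositive curvature supplies two more dimensions. Let
$\dim_0(\Ga)$ be the least covering dimension of a CAT(0) space on which $\Ga$
acts properly by isometries, and let $\dss(\Ga)$ be the least such dimension
when the space is required to be complete and the isometries semi-simple. Thus
$\dim_0(\Ga)\leq\dss(\Ga)$. One calls $\Ga$ a \emph{CAT(0) group} if it has a
proper cocompact action on some CAT(0) space.

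This paper concerns the \emph{Bestvina--Brady group}, or \emph{Artin kernel},
$\Ga_K$ of a finite flag complex $K$. It is the kernel of the map from the
right-angled Artin group of $K$ to $\Z$ which sends each generator to $1$. If
$K$ is an acyclic $2$-complex then $\cd(\Ga_K)=2$ \cite{BB}, and the
non-contractible complexes of this kind were long-standing candidates for a
counterexample to the Eilenberg--Ganea conjecture. A recent preprint \cite{OA}
shows that $\gd(\Ga_K)=3$ for one of them, using a representation of
$\pi_1(K)$ in $SU(2)$.

For a $2$-complex $K$, Crisp \cite[Theorem 2.1]{Cr} proved that
$\dss(\Ga_K)=2$ forces $K$ to carry a piecewise Euclidean metric of
nonpositive curvature. He refined this to the condition that a certain graph
$L(K)$ be CAT(1), and showed that the refined condition is sufficient when $K$
is simply connected \cite[Theorem 3.1 and Corollary 3.2]{Cr}. He left open the
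case of aspherical, non-contractible $K$, which includes some of the
Eilenberg--Ganea candidates: there are non-contractible acyclic $2$-complexes
of nonpositive curvature \cite{Le}. He also left open whether $\Ga_K$ can be a
CAT(0) group when $K$ is contractible and has no free edge.

Our main result (Theorem \ref{main}) says that if $\dim K=n\geq 2$ and $\Ga_K$
acts properly on an $n$-dimensional CAT(0) space, then $K$ \emph{collapses to
a complex of smaller dimension}. We assume neither that the action is
semi-simple nor that the space is complete or locally compact, and for $n=2$
Crisp's conclusions also hold in this generality. In particular
$\dim_0(\Ga_K)=3$ for \emph{every} acyclic flag $2$-complex which is not
collapsible. For connected $2$-complexes with $H_1(K;\Q)=0$ we obtain a
necessary and sufficient condition for $\dim_0(\Ga_K)=2$, in terms of angles
at the vertices of $K$ (Theorem \ref{two}). No stronger topological conclusion
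is possible when $n=2$: a compact $2$-dimensional polyhedron has a flag
triangulation with $\dim_0(\Ga_K)=2$ if and only if it collapses to a graph
(Theorem \ref{sharp}).

We then consider cocompact actions, with no restriction on the dimension of
$K$ or of the space. Given a piecewise Euclidean metric on $K$, let $M(K)$ be
the space obtained by extending each simplex to its whole affine span. Theorem
\ref{cat} states that
\begin{quote}
\emph{$\Ga_K$ is a CAT(0) group if and only if $K$ has a piecewise Euclidean
metric for which $M(K)$ is CAT(0).}
\end{quote}
This condition is decidable, and it implies that $K$ is collapsible (Theorem
\ref{collapse}). So the answer to Crisp's second question is no. The
obstructions previously available came from finiteness properties \cite{BB}
and from Dehn functions, which were computed for all finitely presented
$\Ga_K$ by Chang, Garc\'ia-Mej\'ia and Migliorini \cite{CGM}. They ask
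\cite[Question 2]{CGM} whether a Bestvina--Brady group of type $F_\infty$ with
quadratic Dehn function can fail to be a CAT(0) group. It can (Corollary
\ref{dehn}).

One problem is not settled here. For a \emph{fixed} triangulation $K$ which
collapses to smaller dimension, we have no general criterion for
$\dim_0(\Ga_K)=n$ when $n\geq3$, or when $n=2$ and $H_1(K;\Q)\neq0$.

Several ingredients are borrowed. The idea of metrising $K$ by translation
lengths and studying flats through the boundary at infinity is Crisp's, and
the splitting of minsets with a tree factor is used in \cite{BC,Bri,Cr}.
Proposition \ref{ss} is due to Fujiwara, Shioya and Yamagata
\cite[Proposition 5.1]{FSY} for proper metric spaces. The matching in the
proof of Theorem \ref{collapse} is that of Adiprasito and Benedetti \cite{AB},
applied to $M(K)$ in place of $K$. Theorem \ref{sharp} has an analogue in
White's metric characterisation of collapsible $2$-complexes \cite{Wh}, and
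Tarski's theorem was applied to curvature testing in \cite{EM}.

\section{Flats in CAT(0) spaces}

Our reference for CAT(0) spaces is \cite{BH}. All actions are by isometries.
An action is \emph{proper} if every point has a neighbourhood $U$ with
$gU\cap U\neq\emptyset$ for only finitely many $g$. For a torsion-free group,
such an action is free and the quotient map is a locally isometric covering.
An action is \emph{geometric} if it is proper and cocompact. A group acting
geometrically on a CAT(0) space is finitely presented, its elements are
semi-simple, and its orbit maps are quasi-isometries. We write $\ell(g)$ for
the translation length of $g$, and $\Min(g)$ for the convex set on which it is
attained. We use the following results.

\begin{itemize}
\item[(A)] (Flat Torus Theorem \cite[II.7.1]{BH}.) If $G\cong\Z^k$ acts
properly by semi-simple isometries on a CAT(0) space, then
$\Min(G)=\bigcap_{g\in G}\Min(g)$ is nonempty and splits as $T\times\E^k$. The
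group $G$ acts trivially on $T$ and as a lattice of translations on $\E^k$.
Isometries commuting with $G$ preserve $\Min(G)$ and its splitting.
\item[(B)] (\cite[Theorem 3.2]{Ru}.) In a group acting geometrically on a
CAT(0) space, the centraliser of an element $g$ of infinite order acts
geometrically on $\Min(g)$.
\item[(C)] Let $Y$ be a nonempty compact metric space. If $\dim Y\leq n$, then
every map from a closed subset of $Y$ to $S^n$ extends over $Y$
\cite[Theorem VI.4]{HW}. Also $\dim(Y\times[0,1])=\dim Y+1$ \cite{Mo}.
\end{itemize}

\begin{prop}\label{ss}
Every proper action of $G=\Z^n$ on a CAT(0) space $X$ of dimension at most $n$
is semi-simple.
\end{prop}

\begin{proof}
A nonempty convex $G$-invariant set $C\subset X$ is contractible, so there is
a continuous equivariant map $f_C\colon\R^n\to C$. Put $f=f_X$. We claim that
$f(\R^n)$ meets every such $C$.

Suppose that it misses $C$. The geodesic homotopy from $f$ to $f_C$ descends
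to a map $F\colon T^n\times[0,1]\to X/G$, where $T^n=\R^n/G$. The images $B_0$
and $B_1$ of the two ends are disjoint. The image $Y$ of $F$ is a finite union
of compact sets which embed in $X$, so $\dim Y\leq n$. A partition of unity on
$X/G$ gives an equivariant map $X\to\R^n$, which descends to
$r\colon X/G\to T^n$. The map $r\circ F(\cdot,0)$ has an equivariant lift, so
it is homotopic to the identity. Let $c\colon T^n\to S^n$ have degree one. By
(C) there is a map $Y\to S^n$ which equals $c\circ r$ on $B_0$ and is constant
on $B_1$. Its composite with $F$ is a homotopy from a map of degree one to a
constant map. This contradiction proves the claim.

For $g\in G$ and $\epsilon>0$, apply the claim to
$C=\{x: d(x,gx)\leq\ell(g)+\epsilon\}$. It shows that the continuous function
$y\mapsto d(f(y),gf(y))$ on $\R^n$ has infimum $\ell(g)$. This function is
$G$-periodic, so the infimum is attained.
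\end{proof}

\begin{lem}\label{tree}
If $T\times\E^{n-1}$ is a convex subspace of a CAT(0) space of dimension at
most $n$, then $T$ is an $\R$-tree.
\end{lem}

\begin{proof}
By (C), compact subsets of $T$ have dimension at most $1$. An embedded circle
in the CAT(0) space $T$ would be null-homotopic in some compact subset, and by
(C) it would also be a retract of that subset. So $T$ is a geodesic space with
no embedded circle.
\end{proof}

We next describe the configurations of flats which will occur. Let $J$ be a
finite simplicial complex with vertex set $V$. We regard vertices as the basis
vectors of $\R^V$, and identify a simplex with its set of vertices. For a
simplex $\rho$, the \emph{star} $\St_J\rho$ consists of the simplices $\sigma$
for which $\sigma\cup\rho$ is a simplex of $J$. Put
\[
E_\sigma=\Big\{x\in\R^\sigma:\sum x_v=0\Big\},\qquad
\Pi_\sigma=\Big\{x\in\R^\sigma:\sum x_v=1\Big\},
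\]
\[
C(J)=\bigcup_{\sigma\in J}E_\sigma,\qquad M(J)=\bigcup_{\sigma\in J}\Pi_\sigma .
\]
Thus $J\subset M(J)$. In fact $M(J)$ deformation retracts linearly onto $J$,
by replacing the negative coordinates of a point by zero and then normalising.

A \emph{piecewise Euclidean metric} on $J$ is the same thing as a family of
Euclidean norms $|\cdot|$ on the spaces $E_\sigma$, compatible with
inclusions. Fix one. A \emph{string} is a path made of finitely many straight
segments, each lying in one $E_\sigma$ (or in one $\Pi_\sigma$). Minimising
the lengths of strings defines length metrics on $C(J)$ and, for connected
$J$, on $M(J)$. We write $d_J$ for the metric on $C(J)$. These metrics induce
the usual topology and dominate a multiple of the metric of $\R^V$, so they
are complete and geodesic.

The unit vectors of $C(J)$ form a finite piecewise spherical complex $L(J)$,
with cells given by the signs of the coordinates. In dimension two it is the
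graph of \cite{Cr}. The space $C(J)$ is the Euclidean cone over $L(J)$, so it
is CAT(0) exactly when $L(J)$ is CAT(1) \cite[II.3.14]{BH}. Here different
components of $L(J)$ are at infinite distance.

A \emph{system of flats} over $J$ in a CAT(0) space $X$ is a family of
isometric embeddings $f_\sigma\colon E_\sigma\to X$ such that $f_\sigma$ and
$f_{\sigma'}$ are at bounded distance on $E_\sigma\cap E_{\sigma'}$. For
$x\in E_\sigma$ and $y\in E_{\sigma'}$ put
\[
D(x,y)=\lim_{t\to\infty}\tfrac1t\,d\big(f_\sigma(tx),f_{\sigma'}(ty)\big).
\]
The limit exists by convexity of the metric, and does not depend on $\sigma$
and $\sigma'$. So $D$ is a pseudometric on $C(J)$. It agrees with the norm on
each $E_\sigma$, and hence $D\leq d_J$.

Let $\partial X$ be the boundary of the completion of $X$, with the angular
metric $\angle$. This is a CAT(1) space \cite[II.9.13]{BH}. The rays
$t\mapsto f_\sigma(tx)$ define a map $\psi\colon L(J)\to\partial X$, and by
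\cite[II.9.8]{BH}
\begin{equation}\label{cos}
D(sx,ty)^2=s^2+t^2-2st\cos\angle(\psi x,\psi y)
\qquad(x,y\in L(J),\ s,t\geq0).
\end{equation}
Thus $D$ is pulled back from a CAT(0) space, namely the Euclidean cone over
$\partial X$.

\begin{lem}\label{local}
Suppose that $D=d_J$ on $C(\St_Je)$ for every edge $e$ of $J$. Then $L(J)$ is
CAT(1).
\end{lem}

\begin{proof}
A point $x\in L(J)$ has at least two nonzero coordinates. They span an edge
$e$, and $L(\St_Je)$ is a neighbourhood of $x$. Comparing \eqref{cos} with the
cone formula for $d_J$, we see that $\psi$ is an isometric embedding near $x$.
Hence $L(J)$ is locally CAT(1). If it were not CAT(1), it would contain an
isometrically embedded circle of length less than $2\pi$ \cite[II.4.16]{BH}.
The image of this circle would be a closed local geodesic of the same length
in $\partial X$. That is impossible, because local geodesics of length at most
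$\pi$ in a CAT(1) space are geodesics, and geodesics shorter than $\pi$ are
determined by their endpoints \cite[II.1.4]{BH}.
\end{proof}

\section{Artin kernels in the lowest possible dimension}

From now on $K$ is a nonempty finite flag complex with vertex set $V$, and
$\St\rho$ means $\St_K\rho$. As $K$ is flag, stars are full subcomplexes, and
$\St(\rho\cup\rho')=\St\rho\cap\St\rho'$ whenever $\rho\cup\rho'$ is a
simplex. Let
\[
A_K=\langle V\mid uv=vu\text{ for each edge }\{u,v\}\rangle,
\]
and let $\Ga_K$ be the kernel of the map $A_K\to\Z$ sending each vertex to
$1$. The group $A_K$ is torsion-free. It acts freely and cocompactly on a
CAT(0) cube complex $\widetilde S$ of dimension $\dim K+1$, whose $1$-skeleton
is its Cayley graph \cite{BB}. For a full subcomplex $J$, the groups $A_J$ and
$\Ga_J$ are subgroups of $A_K$ and $\Ga_K$. For a simplex $\sigma$ we identify
$A_\sigma$ with $\Z^\sigma$, so that $\Ga_\sigma$ is a lattice in $E_\sigma$.

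Suppose that $\Ga_K$ acts properly on a CAT(0) space $X$. Let $J$ be a
subcomplex of $K$ such that $\Ga_\sigma$ acts semi-simply for each
$\sigma\in J$. By (A) there are a Euclidean norm on $E_\sigma$ and a
$\Ga_\sigma$-equivariant isometric embedding $f_\sigma\colon E_\sigma\to X$.
The norm of $g\in\Ga_\sigma$ is $\ell(g)$, so these norms define a piecewise
Euclidean metric on $J$. By equivariance the $f_\sigma$ form a system of
flats. Moreover, for any $p\in X$,
\begin{equation}\label{orbit}
\tfrac1m\,d(g_mp,h_mp)\to D(x,y)\quad\text{if }g_m\in\Ga_\sigma,\
h_m\in\Ga_{\sigma'},\ \tfrac1m g_m\to x,\ \tfrac1m h_m\to y .
\end{equation}

Assume now that $\dim K=n\geq2$ and $\dim X\leq n$. By Proposition \ref{ss} we
may take $J$ to be the union of the $n$-simplices of $K$.

\begin{lem}\label{book}
Let $\sigma_1,\sigma_2$ be distinct $n$-simplices with a common $(n-1)$-face
$\tau$. For $x_i\in E_{\sigma_i}$ write $x_i=x_i'+x_i''$, with
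$x_i'\in E_\tau$ and $x_i''\perp E_\tau$. Then
\[
D(x_1,x_2)^2=|x_1'-x_2'|^2+\big(|x_1''|+|x_2''|\big)^2 .
\]
In particular $D=d_J$ on $C(\St_J\tau)$.
\end{lem}

\begin{proof}
By (A) and Lemma \ref{tree}, $\Min(\Ga_\tau)=T\times E_\tau$ with $T$ an
$\R$-tree. The image of $f_{\sigma_i}$ lies in this set. Each fibre
$\{t\}\times E_\tau$ is the convex hull of a $\Ga_\tau$-orbit, so
$f_{\sigma_i}$ takes cosets of $E_\tau$ to fibres. Thus
\[
f_{\sigma_i}(x_i)=(c_i(x_i''),\,q_i+x_i'),
\]
where $q_i$ is a constant and $c_i$ parametrises a geodesic line
$\lambda_i\subset T$.

Write $\sigma_i=\tau\cup\{v_i\}$, choose $u\in\tau$, and put $a_i=u^{-1}v_i$.
The element $a_i$ commutes with $\Ga_\tau$. It therefore acts on the factor
$E_\tau$ by a translation, and on $T$ by an isometry which translates along
$\lambda_i$. If $\lambda_1\cap\lambda_2$ contained a ray, then $[a_1,a_2]$
would fix the points far out on that ray and act trivially on $E_\tau$. It
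would then fix a point of $X$. But $v_1$ and $v_2$ are not adjacent, since $K$
is flag of dimension $n$. So $[a_1,a_2]=[v_1,v_2]\neq1$, contradicting
freeness of the action.

Hence $\lambda_1\cap\lambda_2$ is bounded, and
$\frac1t d(c_1(tx_1''),c_2(tx_2''))\to|x_1''|+|x_2''|$. This gives the
formula. It says that $D(x_1,x_2)$ is the length of the shortest string of two
segments from $x_1$ to $x_2$ through $E_\tau$, so $d_J(x_1,x_2)\leq
D(x_1,x_2)$.
\end{proof}

Recall that a face of a complex is \emph{free} if it is properly contained in
exactly one simplex, and that an \emph{elementary collapse} removes both the
face and that simplex. A complex is \emph{collapsible} if a sequence of
elementary collapses reduces it to a vertex.

\begin{thm}\label{main}
Let $K$ be a finite flag complex of dimension $n\geq2$, and suppose that
$\Ga_K$ acts properly on a CAT(0) space $X$ of dimension at most $n$. Then $K$
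collapses to a subcomplex of dimension at most $n-1$. If $n=2$, then $K$ also
has a piecewise Euclidean metric for which $L(K)$ is CAT(1).
\end{thm}

\begin{proof}
If $n=2$ then $L(J)$ is CAT(1) by Lemmas \ref{book} and \ref{local}. Give the
remaining edges of $K$ arbitrary lengths. They only add isolated points to
$L(J)$, so the last assertion holds.

Collapse $n$-simplices through free $(n-1)$-faces for as long as possible, and
suppose that some $n$-simplex survives. Then there is a nonempty connected
union $P$ of $n$-simplices in which every $(n-1)$-face lies in at least two
$n$-simplices. We shall map $P$ onto a bounded subset of a CAT(0) space, and
find an infinite geodesic ray in the image.

Fix $o\in V$ and $p\in X$. For $x\in P$ choose elements
$a_m(x)\in\Z^{\supp x}\subset A_K$, with coordinate sum $m$, such that
$a_m(x)/m\to x$. Then $o^{-m}a_m(x)\in\Ga_K$, and we put
$p_m(x)=o^{-m}a_m(x)\,p$. Suppose that $x$ and $y$ lie in simplices of $P$
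which share a vertex $u$. Applying the isometry $u^{-m}o^m\in\Ga_K$ and using
\eqref{orbit}, we obtain
\begin{equation}\label{kappa}
\tfrac1m d(p_m(x),p_m(y))=\tfrac1m d\big(u^{-m}a_m(x)p,\,u^{-m}a_m(y)p\big)
\longrightarrow D(x-u,y-u).
\end{equation}
Since $P$ is connected, $d(p_m(x),p_m(y))=O(m)$ for all $x,y\in P$. Fix
$x_0\in P$, and let $X_\omega$ be an ultralimit of the pointed spaces
$(X,\frac1md,p_m(x_0))$. This is a CAT(0) space \cite[II.3.10]{BH}, and
$\kappa(x)=(p_m(x))_m$ defines a map $\kappa\colon P\to X_\omega$.

By \eqref{kappa}, $\kappa$ is isometric on each simplex, so its image is
bounded. Now let $\sigma,\sigma'$ be distinct $n$-simplices of $P$ with a
common facet, and unfold them into $\E^n$ on opposite sides of that facet. By
\eqref{kappa} and Lemma \ref{book}, $\kappa$ is an isometric embedding of
$\sigma\cup\sigma'$ for the distance induced from $\E^n$.

Choose a point $y$ in the interior of an $n$-simplex $\sigma_0\subset P$, and
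place $\sigma_0$ in $\E^n$. Any finite gallery $\sigma_0,\dots,\sigma_k$, in
which consecutive simplices are distinct and share a facet, can be unfolded
into $\E^n$. Only countably many unfolded $(n-2)$-faces arise in this way, so
some ray from $y$ meets none of them at a positive time. Follow this ray. It
leaves $\sigma_k$ through the interior of a facet, and we let $\sigma_{k+1}$
be any other $n$-simplex of $P$ containing that facet. This produces an
infinite gallery and a unit speed path $\gamma\colon[0,b)\to P$ which unfolds
to the initial segment $[0,b)$ of the ray.

We claim that $b=\infty$. Otherwise $\gamma(t)$ converges to a point $z\in P$
as $t\to b$. For large $k$, the facet $\sigma_k\cap\sigma_{k+1}$ must then
contain $z$. So the unfolded copies of $z$ in these simplices are a single
point, and the ray reaches it at time $b$. But a segment from an interior
point of $\sigma_k$ to a point of $\sigma_k$ meets no facet before its end.
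This contradicts the fact that $\gamma$ enters $\sigma_{k+1}$ before time $b$.

The path $\kappa\circ\gamma$ is a local geodesic in the CAT(0) space
$X_\omega$, hence a geodesic ray. It lies in the bounded set $\kappa(P)$,
which is the required contradiction.
\end{proof}

The graph $L(K)$ of a $2$-complex contains the link of each vertex. So Theorem
\ref{main} includes Theorems 2.1 and 3.1 of \cite{Cr}.

\begin{cor}\label{dims}
If $K$ is a finite flag complex of dimension $n\geq2$, then
\[
n\leq\dim_0(\Ga_K)\leq\dss(\Ga_K)\leq n+1,
\]
and $\dim_0(\Ga_K)=n+1$ unless $K$ collapses to smaller dimension. In
particular, if $K$ is an acyclic $2$-complex which is not collapsible, then
$\cd(\Ga_K)=2$ and $\dim_0(\Ga_K)=3$.
\end{cor}

\begin{proof}
The lower bound follows from Proposition \ref{ss} and (A), since $\Ga_K$
contains $\Z^n$. The upper bound comes from the action on $\widetilde S$. The
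rest is Theorem \ref{main}, together with the fact that an acyclic graph is a
tree.
\end{proof}

For example, the $(n-2)$-fold suspension of a flag triangulation of the dunce
hat is a contractible flag $n$-complex with no free face. Its Artin kernel has
$\gd=n$ by \cite{BB}, and $\dim_0=n+1$.

\section{Artin kernels which are CAT(0) groups}

We now place no bound on the dimension of the space, but assume that the
action is geometric. The following proposition takes over the role of the tree
in Lemma \ref{book}. We use the Centraliser Theorem of Servatius \cite{Se} in
this form: if $g\in A_\rho$ has support equal to the simplex $\rho$, then its
centraliser in $A_K$ is $A_{\St\rho}$.

\begin{prop}\label{qc}
Let $J$ be a finite flag complex, let $A_J$ act geometrically on a CAT(0)
space $Y$, and let $p\in Y$. Put $\mathcal S=\bigcup_{\tau\in J}A_\tau$. Then
there is a constant $R$ such that every geodesic with endpoints in
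$\mathcal Sp$ lies in the $R$-neighbourhood of $\mathcal Sp$.
\end{prop}

\begin{proof}
All constants will depend only on the action and on $p$. Let
$s,s'\in\mathcal S$. The orbit map is a quasi-isometry, so there are an edge
path $s=g_0,g_1,\dots,g_N=s'$ in the Cayley graph, and points $y_0,\dots,y_N$
in order along $[sp,s'p]$, with $d(g_jp,y_j)\leq R_0$ and
$d(y_j,y_{j+1})\leq1$. We take $y_0=sp$ and $y_N=s'p$, and allow repetitions.
It suffices to bound the word distance from each $g_j$ to $\mathcal S$.

For a vertex $c$ write $Z_c=A_{\St_Jc}$ for its centraliser. By (B), $Z_cp$ is
at finite Hausdorff distance from the convex set $\Min(c)$. Neighbourhoods of
convex sets are convex, so there is a constant $R_1$ with this property:
\begin{quote}
$(\dagger)$ if $i\leq j\leq k$ and $g_i,g_k$ lie in a coset $hZ_c$, then $g_j$
is within word distance $R_1$ of $hZ_c$.
\end{quote}

We recall some standard facts about hyperplanes in the cube complex of $A_J$
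(see \cite{Sa}). Each hyperplane separates the Cayley graph, and a geodesic
edge path crosses only the hyperplanes which separate its ends, once each. The
edges dual to the same hyperplane as the edge from $h$ to $hc^{\pm1}$ are all
labelled $c$, and lie in $hZ_c$. In particular, a geodesic word uses each
generator no more often than any other word for the same element.

Fix $g=g_j$ and a geodesic word $g=c_1^{\epsilon_1}\cdots c_m^{\epsilon_m}$,
where $\epsilon_t=\pm1$. Fix $t$, and put $c=c_t$ and
$h=c_1^{\epsilon_1}\cdots c_{t-1}^{\epsilon_{t-1}}$. The hyperplane $H$ dual
to the $t$th edge of this word separates $1$ from $g$.

We claim that the path $g_0,\dots,g_j$ meets $hZ_c$. This is clear if $H$
separates $s$ from $g$. Otherwise $H$ separates $1$ from $s$, and $s$ lies in
some $A_\tau$. Then $H$ is dual to an edge of $A_\tau$, so $c\in\tau$ and
$hZ_c$ meets $A_\tau\subset Z_c$. Hence $hZ_c=Z_c$, which contains $s=g_0$.
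The same argument shows that $g_j,\dots,g_N$ meets $hZ_c$.

By $(\dagger)$, the element $h^{-1}g=c_t^{\epsilon_t}\cdots c_m^{\epsilon_m}$
is the product of an element of $Z_c$ and a word of length at most $R_1$.
Therefore at most $R_1$ of the letters after the $t$th fail to commute with
$c_t$.

Call a letter of the word \emph{bad} if it fails to commute with some earlier
letter. Applying the last statement to the first occurrence of each generator,
we see that there are at most $R_1v$ bad letters, where $v$ is the number of
vertices of $J$. The other letters commute with each other, and can be moved
to the front of the word. Their product lies in $\mathcal S$ because $J$ is
flag. So $g$ is within word distance $R_1v$ of $\mathcal S$.
\end{proof}

If $\Ga_K$ acts geometrically on a CAT(0) space $X$, then all its elements are
semi-simple. The construction of the previous section therefore gives a
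piecewise Euclidean metric on the whole of $K$, and a pseudometric $D$ on
$C(K)$.

\begin{lem}\label{stars}
In this situation, let $\rho$ be a simplex with at least two vertices. Then
$D=d_{\St\rho}$ on $C(\St\rho)$. Consequently $D=d_J=d_{\St\rho}$ on
$C(\St\rho)$ for every subcomplex $J$ containing $\St\rho$.
\end{lem}

\begin{proof}
The homomorphism $\Ga_K\to\Z^V$ is Lipschitz, and orbit maps are
quasi-isometries. So by \eqref{orbit}, $D$ dominates a positive multiple of
the metric of $\R^V$. As $D\leq d_K$, it follows that $D$ is a complete metric
on $C(\St\rho)$. We show that this metric has midpoints.

Choose $g\in\Ga_\rho$ with support $\rho$. This is where two vertices are
needed. The centraliser of $g$ in $\Ga_K$ is $\Ga_{\St\rho}$, which therefore
acts geometrically on $\Min(g)$ by (B). Choose $u\in\rho$, and let $J_0$ be
obtained from $\St\rho$ by deleting $u$. Since
$A_{\St\rho}=\langle u\rangle\times A_{J_0}$, the assignment
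$w\mapsto u^{-1}w$ on vertices defines an isomorphism
$A_{J_0}\to\Ga_{\St\rho}$. It takes $A_\tau$ to $\Ga_{\tau\cup\{u\}}$, and so
takes the set $\mathcal S$ of Proposition \ref{qc} onto
$\bigcup_{\sigma\in\St\rho}\Ga_\sigma$.

Let $x,y\in C(\St\rho)$ and $p\in\Min(g)$. Choose $g_m$ and $h_m$ as in
\eqref{orbit}, with $\sigma,\sigma'\in\St\rho$. By Proposition \ref{qc}, the
midpoint of $[g_mp,h_mp]$ is within $R$ of a point $k_mp$ with
$k_m\in\bigcup_{\sigma\in\St\rho}\Ga_\sigma$. We have
$|k_m|=\ell(k_m)\leq d(p,k_mp)=O(m)$. So along a subsequence the $k_m$ lie in
a single $\Ga_{\sigma''}$ and $k_m/m$ converges to some $z\in C(\St\rho)$. By
\eqref{orbit}, $z$ is a $D$-midpoint of $x$ and $y$.

Thus $(C(\St\rho),D)$ is a geodesic space. Its geodesics are unique, since it
embeds isometrically in a CAT(0) space by \eqref{cos}. A geodesic therefore
meets each $E_\sigma$ in a straight segment, if at all, and so is a string.
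Hence $d_{\St\rho}\leq D$. The lemma follows because
$D\leq d_J\leq d_{\St\rho}$.
\end{proof}

\begin{thm}\label{cat}
For a finite flag complex $K$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Ga_K$ is a CAT(0) group.
\item[(ii)] $K$ is simply connected, and has a piecewise Euclidean metric for
which $L(\St v)$ is CAT(1) for every vertex $v$.
\item[(iii)] $K$ is connected, and has a piecewise Euclidean metric for which
$M(K)$ is CAT(0).
\item[(iv)] $K$ is simply connected, and has a piecewise Euclidean metric for
which $L(K)$ is CAT(1).
\item[(v)] $\Ga_K$ acts freely and cocompactly on a CAT(0) piecewise Euclidean
complex of dimension $\dim K$.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). The group $\Ga_K$ is finitely presented, so $K$ is
simply connected \cite{BB}. Use the metric given by the action, and let
$J=\St v$. For an edge $e$ of $J$ we have $\St_Je=\St(e\cup\{v\})$. So $L(J)$
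is CAT(1) by Lemmas \ref{stars} and \ref{local}.

(ii)$\Rightarrow$(iii). Let $x\in M(K)$ and $v\in\supp x$. Then
$M(\St v)=v+C(\St v)$ is a neighbourhood of $x$. It is CAT(0) in its own
length metric, which agrees with that of $M(K)$ near $x$. So $M(K)$ is
complete and locally CAT(0). It is also simply connected, being homotopy
equivalent to $K$. The Cartan--Hadamard theorem \cite[II.4.1]{BH} shows that
it is CAT(0).

(iii)$\Rightarrow$(iv). The space $M=M(K)$ is contractible, and hence so is
$K$. We first show that each $\Pi_\sigma$ is isometrically embedded in $M$. We
may assume that $\sigma$ is a maximal simplex. Along a generic straight
segment in $\Pi_\sigma$, the support $\tau$ of each point is either $\sigma$
or a facet of $\sigma$. Such a point has $M(\St\tau)$ as a neighbourhood. By
maximality, any simplex $\sigma'\neq\sigma$ containing $\tau$ meets $\sigma$
exactly in $\tau$. Projecting each such $\Pi_{\sigma'}$ orthogonally to
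$\Pi_\tau$ defines a retraction $M(\St\tau)\to\Pi_\sigma$ which does not
increase lengths. So the segment is a local geodesic in $M$, and hence a
geodesic. By continuity this holds for all segments in $\Pi_\sigma$.

It follows that a geodesic of $M$ meets each $\Pi_\sigma$ in a straight
segment, if at all. So it is a string of at most $N$ segments, where $N$ is
the number of simplices of $K$. Choose a vertex $v_\sigma$ in each simplex.
The maps $f_\sigma(x)=v_\sigma+x$ form a system of flats in $M$. Given
$x\in E_\sigma$ and $y\in E_{\sigma'}$, consider the geodesics from
$f_\sigma(mx)$ to $f_{\sigma'}(my)$, and divide them by $m$ in $\R^V$. Along a
subsequence they use the same sequence of simplices and their break points
converge. The limit is a string in $C(K)$ from $x$ to $y$, of length $D(x,y)$.
Hence $D=d_K$, and $L(K)$ is CAT(1) by Lemma \ref{local}.

(iv)$\Rightarrow$(v). This is the construction of \cite[Section 3]{Cr}, in
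arbitrary dimension. The map $A_K\to\Z$ extends affinely over the cubes of
$\widetilde S$. Let $Z$ be its zero set, on which $\Ga_K$ acts freely and
cocompactly. Each cube is a copy of some $[0,1]^\sigma$. If $Z$ meets it, the
intersection is a convex polytope parallel to $E_\sigma$, whose vertices are
vertices of the cube. The given norms therefore make $Z$ a piecewise Euclidean
complex of dimension $\dim K$, with vertex set $\Ga_K$ and an isometric action
of $\Ga_K$. Near the vertex $1$, the complex $\widetilde S$ is a copy of a
neighbourhood of $0$ in $\bigcup_\sigma\R^\sigma$. So every vertex link of $Z$
is isometric to $L(K)$.

Up to homotopy, $\widetilde S$ is obtained from $Z$ by successively coning off
copies of $K$ \cite{BB}. As $K$ and $\widetilde S$ are simply connected, so is
$Z$. By the link condition \cite[II.5.4]{BH}, $Z$ is CAT(0).

(v)$\Rightarrow$(i) is immediate.
\end{proof}

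\begin{thm}\label{collapse}
If $\Ga_K$ is a CAT(0) group, then $K$ is collapsible.
\end{thm}

\begin{proof}
Use the metric given by a geometric action. By the preceding proof, $M=M(K)$
is CAT(0). Write $M_\sigma=M(\St\sigma)$ and $M_\emptyset=M$.

Each closed set $M_\sigma$ is convex in $M$. Indeed, let $\sigma\ne\emptyset$,
let $x\in M_\sigma$, and choose $v\in\supp x$. Near $x$, the inclusion
$M_\sigma\subset M$ coincides with the inclusion
\[
v+C(\St(\sigma\cup\{v\}))\subset v+C(\St v).
\]
This is an equality if $\sigma=\{v\}$. Otherwise it is an isometric embedding
of length metrics, by Lemma \ref{stars}. So the geodesics of $M_\sigma$ are
local geodesics of $M$, and hence geodesics of $M$.

Fix a vertex $o$ and a total order on $V$. For each simplex $\sigma$,
including $\emptyset$, let $\mu(\sigma)$ be the unique point of $M_\sigma$
nearest to $o$. Consider a nonempty fibre $\mathcal F=\mu^{-1}(x)$, and let
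$w$ be the first vertex of $\supp x$. We claim that $\mathcal F$ is closed
under adding and removing $w$. Let $\sigma\in\mathcal F$. Then
$x\in M_{\sigma\cup\{w\}}\subset M_\sigma$, so $\mu(\sigma\cup\{w\})=x$. All
points close to $x$ have $w$ in their support, so $M_{\sigma\setminus\{w\}}$
and $M_\sigma$ coincide near $x$. Thus $x$ is a local minimum of the convex
function $d(o,\cdot)$ on $M_{\sigma\setminus\{w\}}$, and so
$\mu(\sigma\setminus\{w\})=x$. Hence $\mathcal F$ is partitioned into pairs
$(\sigma,\sigma\cup\{w\})$ with $w\notin\sigma$.

If $\sigma\subset\sigma'$ then $d(o,\mu(\sigma))\leq d(o,\mu(\sigma'))$, with
equality only if $\mu(\sigma)=\mu(\sigma')$. Remove the fibres in order of
decreasing $d(o,x)$, breaking ties arbitrarily. Within each fibre, remove the
pairs in order of decreasing dimension. When the pair
$(\sigma,\sigma\cup\{w\})$ is reached, any remaining simplex
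$\sigma'\supsetneq\sigma$ lies in the same fibre. Its pair has not been
removed, so $\sigma'\setminus\{w\}$ is no larger than $\sigma$. Thus
$\sigma'=\sigma\cup\{w\}$, and the removal is an elementary collapse if
$\sigma\neq\emptyset$. The last pair is $(\emptyset,\{o\})$, and we stop
before removing it.
\end{proof}

In particular, none of the groups in \cite[Corollary 2.3]{Cr} is a CAT(0)
group.

\begin{cor}\label{decide}
There is an algorithm which, given a finite flag complex $K$, decides whether
$\Ga_K$ is a CAT(0) group.
\end{cor}

\begin{proof}
We may assume that $K$ is connected. Let $N$ be the number of its simplices,
and let $\delta_k(x,y)$ be the infimal length of a string in $M(K)$ from $x$
to $y$ with at most $k$ segments. If $\delta_{N+1}=\delta_N$, then $\delta_N$
is the length metric. We saw above that this equality holds when $M(K)$ is
CAT(0). A geodesic space is CAT(0) if and only if it satisfies the
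Bruhat--Tits midpoint inequality \cite[II.1.9]{BH}. So $M(K)$ is CAT(0) if and
only if $\delta_{N+1}=\delta_N$ and $\delta_N$ satisfies that inequality. The
norms depend on finitely many real parameters. Condition (iii) of Theorem
\ref{cat} is therefore a first-order sentence about the real field, computable
from $K$, and Tarski's theorem \cite{Ta} applies.
\end{proof}

\begin{cor}\label{dehn}
There is a Bestvina--Brady group which has a finite $2$-dimensional
classifying space and quadratic Dehn function, but is not a CAT(0) group.
\end{cor}

\begin{proof}
Every finite $2$-complex has a flag subdivision with no induced $4$-cycle
\cite{Dr}. Let $K$ be such a triangulation of the dunce hat. It is
contractible, so $Z/\Ga_K$ is a finite $2$-dimensional classifying space
\cite{BB}. It has no free face, so $\Ga_K$ is not a CAT(0) group by Theorem
\ref{collapse}.

By \cite[Theorem 1]{CGM}, if $K$ is simply connected and not a tree, then
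$\Ga_K$ has quadratic Dehn function unless the $1$-skeleton of $K$ has a
maximal induced join subgraph which is the join of two irreducible graphs,
each with at least two vertices. Here \emph{irreducible} means not itself a
join. Each of the two factors would have a pair of non-adjacent vertices, and
these would span an induced $4$-cycle.
\end{proof}

\section{Refinement in dimension two}

For a $2$-complex, condition (ii) of Theorem \ref{cat} can be written out in
terms of angles. Say that a piecewise Euclidean metric on a flag $2$-complex
satisfies the \emph{signed link condition} if the following holds. For every
embedded cycle in the link of a vertex, with edge lengths
$\theta_1,\dots,\theta_k$, and every subset $S\subset\{1,\dots,k\}$ of even
cardinality,
\begin{equation}\label{signed}
\sum_{i\notin S}\theta_i+\sum_{i\in S}(\pi-\theta_i)\geq2\pi .
\end{equation}
The case $S=\emptyset$ is the usual link condition for nonpositive curvature.
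If no triangle has an obtuse angle, it implies all the other cases.

\begin{lem}\label{angles}
The signed link condition holds if and only if $L(\St v)$ is CAT(1) for every
vertex $v$.
\end{lem}

\begin{proof}
The graph $\Lambda=L(\St v)$ has two vertices $a^\pm$ for each neighbour $a$
of $v$, namely the directions $\pm(a-v)$. A triangle $\{v,a,b\}$ with angle
$\theta$ at $v$ contributes edges $a^+b^+$ and $a^-b^-$ of length $\theta$,
and edges $a^+b^-$ and $a^-b^+$ of length $\pi-\theta$. So $\Lambda$ projects
to the link of $v$. The left sides of \eqref{signed} are precisely the lengths
of the embedded cycles of $\Lambda$ which contain no pair $a^+,a^-$. This
proves the ``if'' part.

Assume \eqref{signed}. It suffices to show that $d(a^+,a^-)\geq\pi$ for all
$a$, since then every cycle through such a pair has length at least $2\pi$.
Take a shortest path among all those joining such a pair. Its projection
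repeats no vertex apart from its ends. If the projection has the form $a,b,a$,
then the path has length $\pi$. Otherwise the projection is an embedded cycle,
and the length of the path is given by the left side of \eqref{signed} with
$|S|$ odd. Changing $S$ by one element alters that sum by less than $\pi$, so
the length exceeds $\pi$.
\end{proof}

\begin{thm}\label{two}
Let $K$ be a finite connected flag complex of dimension $2$ with
$H_1(K;\Q)=0$. Then the following are equivalent.
\begin{itemize}
\item[(a)] $\dim_0(\Ga_K)=2$.
\item[(b)] $\dss(\Ga_K)=2$.
\item[(c)] $\Ga_K$ is a CAT(0) group.
\item[(d)] $K$ is simply connected and has a piecewise Euclidean metric
satisfying the signed link condition.
\end{itemize}
If they fail, then $\dim_0(\Ga_K)=\dss(\Ga_K)=3$.
\end{thm}

\begin{proof}
Assume (a). By Theorem \ref{main}, $K$ collapses to a graph, which must be a
tree, and $L(K)$ is CAT(1) for some metric. So (c) holds by Theorem
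\ref{cat}. That theorem also gives (c)$\Rightarrow$(b) and, with Lemma
\ref{angles}, the equivalence of (c) and (d). The implication
(b)$\Rightarrow$(a) and the last statement follow from Corollary \ref{dims}.
\end{proof}

The next result shows that, in dimension two, Theorems \ref{main} and
\ref{collapse} say all that can be said about the topology of $K$.

\begin{thm}\label{sharp}
Let $P$ be a compact $2$-dimensional polyhedron.
\begin{itemize}
\item[(a)] $P$ has a flag triangulation $K$ with $\dim_0(\Ga_K)=2$ if and only
if some triangulation of $P$ collapses to a graph. The same holds for $\dss$.
\item[(b)] $P$ has a flag triangulation $K$ for which $\Ga_K$ is a CAT(0)
group if and only if some triangulation of $P$ is collapsible.
\end{itemize}
\end{thm}

\begin{proof}
Necessity is given by Theorems \ref{main} and \ref{collapse}. For sufficiency,
call a flag complex of dimension at most $2$ \emph{large} if every embedded
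cycle in a vertex link has at least six edges. The equilateral metric on a
large complex satisfies the signed link condition. So if a large complex is
simply connected, its Artin kernel acts geometrically on a CAT(0) complex of
dimension at most $2$.

Let $Q$ be large, and let $\alpha$ be an embedded edge path in $Q$. We attach
a disc along $\alpha$ as follows. On each edge of $\alpha$ erect a triangle
with a new vertex as its apex. At each interior vertex $v$ of $\alpha$, join
the two apexes adjacent to $v$ by a new path of four edges, and cone this path
to $v$. The neighbours of each new vertex span a path, which is its link, so
the new complex is flag. The link of an interior vertex of $\alpha$ gains an
arc of six edges between two distinct vertices, and the link of an endpoint
gains a pendant edge. So the new complex is large. It contains $Q$ as a full
subcomplex and deformation retracts onto it.

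Now suppose that a triangulation of $P$ collapses to a graph. Performing only
the collapses of triangles, we see that $P$ is built from a graph $G$ by
successively attaching triangles along two of their sides. Let $G'$ be the
barycentric subdivision of $G$. The cone on $G'$ is large and contractible,
and contains $G'$ as a full subcomplex. Repeat the sequence of attachments,
replacing each triangle by the disc described above, with the free part of its
boundary serving as the third side. Starting from $G'$ we obtain a large
triangulation $K$ of $P$. Starting from the cone we obtain a large
contractible complex $K'$, which contains $K$ as a full subcomplex. Then
$\Ga_K<\Ga_{K'}$, so $\dss(\Ga_K)=2$. This proves (a). If the triangulation of
$P$ is collapsible then $K$ itself is contractible, which proves (b).
\end{proof}

Thus there are aspherical, non-contractible flag $2$-complexes with
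$\dss(\Ga_K)=2$, such as suitable triangulations of the M\"obius band. By
Theorem \ref{main}, every connected example is homotopy equivalent to a graph,
so none is acyclic.

We end with an example in which the triangulation matters. Suppose that the
link of a vertex contains a $4$-cycle, with angles
$\theta_1,\dots,\theta_4$, and that the signed link condition holds. Applying
\eqref{signed} to a set $S$ and to its complement shows that both inequalities
are equalities. Taking $S=\emptyset$ and $S=\{i,j\}$ gives
$\theta_i+\theta_j=\pi$ for all $i\neq j$, so all four angles are right
angles. Now let $K_0$ be the suspension of a path of three edges, the complex
studied at the end of \cite{Cr}. It is a collapsible disc with two interior
vertices, which have valence four and lie in a common triangle. That triangle
would need two right angles, so $K_0$ has no metric satisfying the signed link
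condition. Theorem \ref{two} gives $\dim_0(\Ga_{K_0})=3$, and recovers the
fact that $\Ga_{K_0}$ is not a CAT(0) group.

\end{document}
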